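\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bT}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf On pointwise convergence of the multivariable\\ matrix spectral factorization method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
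\bigskip

{\small{\bf Abstract.} The Janashia--Lagvilava method computes spectral factors of matrix functions. Ephremidze and Spitkovsky carried it over to $N$ variables and proved that it converges in the mean. We prove that it converges almost everywhere under a sharp condition. For matrix functions which are bounded together with their inverses, the exact Weyl multiplier of the method with equal truncation orders is $\log|\bk|$, for every $N$. The orders may tend to infinity independently under the same condition if and only if $N\le2$, and under the multiplier $\log^{1+\ep}|\bk|$ for all $N$. In one variable we obtain a local theorem which applies to every factorable matrix function.}

\section{Introduction}

A positive definite $d\times d$ matrix function $S$ on the torus $\bT^N$ is called \emph{factorable} if $S$ and $\log\det S$ are integrable. By the theorems of Wiener and Masani \cite{WM} ($N=1$) and of Helson and Lowdenslager \cite{HL}, such a function can be written as $S=S_+S_+^*$, where $S_+$ is outer with respect to the lexicographic order of $\mathbb Z^N$.

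Janashia and Lagvilava \cite{JL} found a method of computing $S_+$ for $N=1$, $d=2$, and it was developed for all $d$ in \cite{JLE}. Ephremidze and Spitkovsky \cite{ES} extended it to several variables. Their algorithm treats the variables in turn, with truncation orders $\bn=(n_1,\dots,n_N)$, and its output $S_+^{\bn}$ tends to $S_+$ in $L^2(\bT^N)$. For the first stage they obtain $L^2$ convergence on almost every slice $(t_l,\dots,t_N)=\mathrm{const}$, $l\ge2$ \cite[Th.~7.1]{ES}. The underlying stability theorem \cite{Ba}, \cite{EJL} and its quantitative forms \cite{ESS} also concern integral norms.

In this paper we pass to convergence almost everywhere. Consider the condition
\begin{equation}\tag{$P_\gamma$}
\sum_{\bk\in\mathbb Z^N}|C_{\bk}\{S\}|^2\log^\gamma(2+|\bk|)<\infty
\end{equation}
on the Fourier coefficients of $S$, and let $S,S^{-1}\in L^\infty$. Our main result, Theorem \ref{main}, says that $(P_1)$ implies
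$$
S_+^{\bn}\to S_+\quad\text{a.e. on }\bT^N,
$$
provided that $\log n_1,\dots,\log n_{N-1}$ remain comparable. The proviso is void for $N\le2$, and it is not needed under $(P_\gamma)$, $\gamma>1$. For $N=1$ neither boundedness nor any global smoothness is required (Theorem \ref{one}). Theorem \ref{sharp} shows that the hypotheses are sharp: $\log|\bk|$ cannot be replaced by any smaller order of growth, the boundedness of $S^{-1}$ cannot be dropped for $N\ge2$, and the proviso cannot be dropped for $N\ge3$. We do not locate the exact multiplier for independent orders and $N\ge3$ beyond the fact that $\log^\gamma|\bk|$ suffices precisely when $\gamma>1$.

At the end of \cite[Sect.~7]{ES}, convergence on almost every slice is asserted for the final output as well, for every factorable $S$. The induction step there uses convergence in measure of unitary factors. This is enough for convergence in $L^2(\bT^N)$, but not on slices. Theorem \ref{sharp}(a) shows that the assertion fails in general, and Theorem \ref{main} proves it under $(P_1)$.

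Condition $(P_1)$ is that of Kolmogorov, Seliverstov and Plessner for ordinary Fourier series \cite[Ch.~XIII]{Z}, where Carleson's theorem later made it unnecessary. The closest results known to us concern a different approximation process, the nonlinear Fourier transform, for which Denisov \cite{D1}, \cite{D2} proved pointwise divergence (see also \cite{MTT}). Our examples use his device of building up a logarithmic phase from bumps placed on one side of a point. Other borrowed ideas are credited where they occur.

Sections 2 and 3 fix the notation and recall the method. Section 4 introduces a space of functions attached to a point of the circle. In Section 5 we show that the value of the spectral factor at that point is stable in this space, and settle the case $N=1$. Section 6 treats several variables, and Section 7 contains the examples.

\section{Notation and preliminary observations}

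We write $\mu$ for the normalized Lebesgue measure on any torus and $\|\cdot\|_q$ for the norm of $L^q(\mu)$. The identity matrix is $\Id$, the matrix units are $e_{ij}$, and $|A|$ is the Hilbert--Schmidt norm. A matrix function belongs to a space if its entries do. Positive constants $c,C$ may change from line to line.

For $f$ on $\bT$, let $\tilde f$ be the conjugate function and $P_mf=\sum_{k\ge m}C_k\{f\}t^k$. For $0\le r<1$ put
$$
d\omega_r=\frac{1-r^2}{|t-r|^2}\,d\mu,\qquad f(r)=\int f\,d\omega_r .
$$
A matrix function in $H^2$ is \emph{outer} if its determinant is outer. Spectral factors are normalized by $S_+(0)>0$, and their boundary values are radial limits.

By the Carleson--Hunt theorem \cite{Ca}, \cite{Hu}, the operator $f\mapsto\sup_m|P_mf|$ is bounded on $L^q(\bT)$, $1<q<\infty$. By Cotlar's inequality, so is
\begin{equation}\label{CH}
\mathcal Cf(\tau)=\sup_{m\in\mathbb Z}\,\sup_{\ep>0}\Big|\int_{|t-\tau|>\ep}\frac{t^{-m}f(t)}{1-\tau\bar t}\,d\mu(t)\Big|.
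\end{equation}

\begin{theorem}[\cite{Ba}, \cite{EJL}]\label{stab}
Let $T_\nu,T$ be factorable on $\bT$. If $T_\nu\to T$ in $L^1$ and $\int\log\det T_\nu\,d\mu\to\int\log\det T\,d\mu$, then $(T_\nu)_+\to T_+$ in $L^2$.
\end{theorem}

Let $W$ be the Wiener algebra on $\bT$, with norm $\sum_k|C_k\{w\}|$.

\begin{remark}\label{wiener}
Every Hermitian $T$ close to $\Id$ in $W$ equals $\beta\beta^*$, where $\beta^{\pm1}\in W$ are analytic and depend continuously on $T$, with $\beta=\Id$ for $T=\Id$. This is the inverse function theorem for $\beta\mapsto\beta\beta^*$ on the analytic $\beta\in W$ with Hermitian $\beta(0)$.
\end{remark}

For a matrix $y$, put $\cE(y)=|\Id+y|^2-d-2\log|\det(\Id+y)|\ge0$. This function vanishes to second order at $y=0$. Considering $|y|\le1/2$ and $|y|>1/2$ separately, we get for every $c>0$
\begin{equation}\label{Ebound}
\cE(y)\le C_c|y|^2+2\log^+\big(c/|\det(\Id+y)|\big).
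\end{equation}
The next lemma is in the spirit of \cite[Lemma 5.2]{Ba}. Estimates of this kind at all points of the disk are used in the scalar case in \cite{BD}.

\begin{lemma}\label{entropy}
If $A$ is outer and $AA^*=(\Id+y)(\Id+y)^*$, then
\begin{gather}
\int|A-A(r)|^2d\omega_r\le\int\cE(y)\,d\omega_r,\label{ent1}\\
A(r)A(r)^*=\Id+\int(y+y^*)\,d\omega_r+O\Big(\int\big(|y|^2+\cE(y)\big)d\omega_r\Big).\label{ent2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int(A-A(r))(A-A(r))^*d\omega_r=\int AA^*d\omega_r-A(r)A(r)^*$. Since $x\ge1+\log x$ and $\det A$ is outer,
$$
|A(r)|^2\ge d+2\log|\det A(r)|=d+2\int\log|\det(\Id+y)|\,d\omega_r .
$$
Taking traces in the identity gives \eqref{ent1}, and the identity then gives \eqref{ent2}.
\end{proof}

\section{Description of the method}

We recall \cite[Sect.~5, 6]{ES} in the form that we need. Let $S$ be factorable on $\bT$, and let $L$ be its lower triangular Cholesky factor, with diagonal entries $c_j>0$. Put
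\begin{equation}\label{M}
M=L\diag\big(\exp(i\,\widetilde{\log c_1}),\dots,\exp(i\,\widetilde{\log c_d})\big).
\end{equation}
Then $S=MM^*$, and the diagonal entries of $M$ are outer. Let $\Pi_n$ be the orthogonal projection which applies $P_{-(i-j)n}$ to the $(i,j)$ entry when $i>j$ and keeps the other entries. Let $\Pi_\infty$ be the identity. The Janashia--Lagvilava method computes the first of the two objects
$$
\cF^n[S]=\big((\Pi_nM)(\Pi_nM)^*\big)_+,\qquad \cR^n[S]=\big(\cF^n[S](0)\big)^2 .
$$
Since $\det\Pi_nM=\det M$ and $\|\Pi_nM\|_2\le\|M\|_2$,
\begin{equation}\label{trdet}
\det\cR^n[S]=\exp\int\log\det S\,d\mu,\qquad \tr\cR^n[S]\le\int\tr S\,d\mu .
\end{equation}

For $S$ on $\bT^N$, put $S_0^{\bn}=S$ and, with the operators acting in the variable $t_l$,
$$
B_l^{\bn}=\cF^{n_l}[S^{\bn}_{l-1}],\qquad S_l^{\bn}=\cR^{n_l}[S^{\bn}_{l-1}].
$$
Thus $S_l^{\bn}$ depends only on $t_{l+1},\dots,t_N$ and $n_1,\dots,n_l$. The output of the algorithm is
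\begin{equation}\label{out}
S_+^{\bn}=B_1^{\bn}\cdot(S_1^{\bn})^{-1/2}B_2^{\bn}\cdots(S_{N-1}^{\bn})^{-1/2}B_N^{\bn}.
\end{equation}
The factors $(S_l^{\bn})^{-1/2}B_{l+1}^{\bn}$ are unitary. When all $n_l=\infty$, which we indicate by the superscript $\infty$, formula \eqref{out} gives $S_+$.

\section{Function spaces attached to a point}

Fix $\tau\in\bT$. Let $L^p_\tau=L^p(d\mu(t)/|t-\tau|)$, and define
$$
Y_\tau=L^1_\tau\cap L^2_\tau,\qquad V_\tau=W+L^2_\tau\subset L^2,
$$
with the usual norms of an intersection and a sum. The Poisson kernel at $r\tau$ is at most $C/|t-\tau|$. Hence the Poisson integral of $f=w+g\in V_\tau$ has the radial limit $w(\tau)$ at $\tau$, and we denote this value by $f(\tau)$. The functions with
$$
\|f\|_{U_\tau}=\|f\|_{V_\tau}+\sup_m\|P_mf\|_{V_\tau}<\infty
$$
form a Banach space. Let $U_\tau$ be the closure of $W$ in it.

Multiplication by $t$ is an isometry, so $U_\tau$ is a Banach module over $W$. Complex conjugation, the map $f\mapsto\tilde f$ and the projections $P_m$ are uniformly bounded on $U_\tau$. By the density of $W$, $P_{-n}f\to f$ in $U_\tau$ for every $f\in U_\tau$.

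\begin{remark}\label{split}
If $f_\nu\to f$ in $U_\tau$, we can write $f_\nu=w_\nu+g_\nu$ and $f=w+g$, where $w_\nu\to w$ in $W$ and $g_\nu\to g$ in $L^2_\tau\cap U_\tau$. We can also make $\|w-f(\tau)\|_W$ as small as we wish, by moving a trigonometric polynomial which vanishes at $\tau$ from the first summands to the second.
\end{remark}

For $j\ge0$, let $E_j=\{t:2^{-j}<|t-\tau|\le2^{1-j}\}$ and
$$
a_j^m(g)=\int_{E_j}\frac{t^{-m}g(t)}{1-\tau\bar t}\,d\mu(t).
$$
For a sequence $a=(a_j)_{j\ge0}$, put
$$
|a|_*=\inf\{\|\alpha\|_{\ell^1}+\|T\|_{\ell^2}:\ a_j=\alpha_j+T_j-T_{j+1}\}.
$$
Note that if $a_j=0$ for $j<k$ and $\sum a_j$ converges, then
\begin{equation}\label{tails}
|a|_*\le2\Big(\sum\nolimits_{j\ge k}\Big|\sum\nolimits_{i\ge j}a_i\Big|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{dini}
We have $\|g\|_{U_\tau}\le C\big(\|g\|_{L^2_\tau}+\sup_m|a^m(g)|_*\big)$. In particular, $Y_\tau$ is continuously embedded in $U_\tau$.
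\end{lemma}

\begin{proof}
After a rotation and a multiplication by $t^{-m}$, it suffices to estimate $\|P_0g\|_{V_\tau}$ for $\tau=1$. Suppose that functions $h_j$ satisfy
\begin{equation}\label{mol}
2^{j/2}\|h_j\|_2+2^{-j/2}\|h_j/(1-t)\|_2\le Cx_j .
\end{equation}
Then $\|h_j1_{E_i}\|_{L^2_\tau}\le C2^{-|i-j|/2}x_j$, so $\|\sum h_j\|_{L^2_\tau}\le C\|x\|_{\ell^2}$ by Young's inequality.

Let $k_j(t)=2^{-j}/(1-(1-2^{-j})t)$. We have $\|k_j\|_W=1$, $\|k_j\|_2\le2^{-j/2}$ and $\|(1-k_j)/(1-t)\|_2\le2^{j/2}$. Put $g_j=g1_{E_j}$ and $a_j=a_j^0(g)$. Then $|a_j|\le C\|g_j\|_{L^2_\tau}$ and
$$
P_0g_j=a_j+(1-t)P_0\big(g_j/(1-t)\big).
$$
Hence $h_j=P_0g_j-a_jk_j$ satisfies \eqref{mol} with $x_j=\|g_j\|_{L^2_\tau}$. Also $k_j-k_{j-1}$ satisfies \eqref{mol} with $x_j=1$. If $a_j=\alpha_j+T_j-T_{j+1}$, summation by parts gives
$$
P_0g=\Big(T_0k_0+\sum_{j\ge0}\alpha_jk_j\Big)+\Big(\sum_{j\ge0}h_j+\sum_{j\ge1}T_j(k_j-k_{j-1})\Big).
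$$
Estimating the first bracket in $W$ and the second in $L^2_\tau$ proves the inequality. Finally, $\|a^m(g)\|_{\ell^1}\le\|g\|_{L^1_\tau}$, and smooth functions vanishing near $\tau$ are dense in $Y_\tau$.
\end{proof}

\begin{lemma}\label{comp}
Let $f_\nu\to f$ in $U_\tau$ be $\mathbb R^k$-valued. Let $\Psi$ be continuous on $\mathbb R^k$ and real analytic near $f(\tau)$, with $|\Psi(x)|\le C(1+|x|)$. Then $\Psi(f)$, and $\Psi(f_\nu)$ for large $\nu$, belong to $U_\tau$, and $\Psi(f_\nu)\to\Psi(f)$ in $U_\tau$. The value of $\Psi(f)$ at $\tau$ is $\Psi(f(\tau))$.
\end{lemma}

\begin{proof}
Take real decompositions as in Remark \ref{split} and write
$$
\Psi(f_\nu)=\Psi(w_\nu)+\Psi'(w_\nu)g_\nu+R_\nu .
$$
The power series at $f(\tau)$ shows that $\Psi(w_\nu)$ and $\Psi'(w_\nu)$ converge in $W$, so the first two terms converge in $U_\tau$. The remainders converge in measure, and $|R_\nu|\le C\min(|g_\nu|^2,|g_\nu|)$. By dominated convergence with convergent majorants, they converge in $Y_\tau$.
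\end{proof}

\begin{lemma}\label{CZ}
If $R\in L^1_\tau$ is real, then $\tilde R=\phi+g$, where $\phi\in U_\tau$ is real and $\min(1,|g|)\in L^1_\tau$.
\end{lemma}

\begin{proof}
Divide $\bT\setminus\{\tau\}$ into arcs whose lengths are comparable to, and at most one tenth of, their distances to $\tau$. The means of $|R|$ over these arcs are bounded. On each arc perform the Calder\'on--Zygmund decomposition at a fixed height above this bound. We get $R=G+\sum b_I$, where $G\in L^1_\tau\cap L^\infty\subset Y_\tau$, each $b_I$ has mean zero and is supported in an arc $I$, and
$$
\|b_I\|_1\le C\mu(I),\qquad\sum\mu(I)/\rho_I<\infty,\qquad\rho_I=\operatorname{dist}(I,\tau).
$$
Let $\chi_I=\max(0,1-2|t-\tau|/\rho_I)$. The function $\chi_I\tilde b_I$ is supported in an arc of length $O(\rho_I)$ and has Lipschitz constant $O(\mu(I)/\rho_I^2)$. Its norm in $W$ is therefore $O(\mu(I)/\rho_I)$, by the inequality $\|w\|_W\le\|w\|_1+C\|w\|_2^{1/2}\|w'\|_2^{1/2}$. Moreover,
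$$
\int_{\bT\setminus3I}\frac{(1-\chi_I)|\tilde b_I|}{|t-\tau|}\,d\mu\le\frac2{\rho_I}\int_{\bT\setminus3I}|\tilde b_I|\,d\mu\le C\frac{\mu(I)}{\rho_I},
$$
and the indicator of $\bigcup3I$ belongs to $L^1_\tau$. Take $\phi=\tilde G+\sum\chi_I\tilde b_I$.
\end{proof}

We now let $\tau$ vary. For $f\in L^2$, put $[f]_\tau=\|f-f(\tau)\|_{L^2_\tau}$. Part (ii) below is an analogue for the Carleson operator of the Chang--Wilson--Wolff inequality \cite{CWW}.

\begin{proposition}\label{gauss}
Let $f\in L^2(\bT)$.

{\rm(i)} $f\in U_\tau$ for a.e. $\tau$ such that $[f]_\tau<\infty$.

{\rm(ii)} For each $q\ge1$, outside a set of measure at most $e^{-q}$, the inequality $[f]_\tau\le1$ implies $\|f-f(\tau)\|_{U_\tau}\le C\sqrt q$. The constant is absolute.
\end{proposition}

\begin{proof}
For a dyadic arc $I$, let $3I$ be the concentric triple arc (or $\bT$), let $f_I$ be the mean of $f$ over $3I$, and put $s_I^2=\mu(I)^{-1}\int_{3I}|f-f_I|^2d\mu$. Let $I_j$ be the dyadic arc of measure $2^{-j}$ containing $\tau$. Then $E_j\subset3I_j$ and
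\begin{equation}\label{osc}
\sum\nolimits_js_{I_j}^2\le C_1[f]_\tau^2,\qquad|f_{I_j}-f(\tau)|\le C\|(f-f(\tau))1_{3I_j}\|_{L^2_\tau}.
\end{equation}
Put $b_j^m(\tau)=a_j^m(f-f_{I_j})$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{bsm}
|b_j^m(\tau)|\le Cs_{I_j},\quad|b_j^m(\tau)-b_j^m(\sigma)|\le C2^{(j-k)/2}s_{I_j}\quad(\sigma\in I_k,\ k\ge j),
\end{equation}
because the two kernels differ by $O(2^{j-k/2})$ in $L^2$. The symmetry of $E_j$ and integration by parts give $|a_j^m(1)|\le C2^{-j}+C\min(2^{-j}|m|,2^j/|m|)$. Thus $\sum_j|a_j^m(1)|\le C$, and
\begin{equation}\label{ab}
\sum\nolimits_{j\ge k}|a_j^m(f-f(\tau))-b_j^m(\tau)|\le C\sup\nolimits_{j\ge k}|f_{I_j}-f(\tau)|.
\end{equation}
For $I=I_j$ define $G_I(\tau)=\sup_m\sup_{k\ge j}|\sum_{i=j}^kb_i^m(\tau)|$, and let $G_I=0$ off $I$. With $F=(f-f_I)1_{3I}$, the same bound on $a_j^m(1)$ shows that $G_I$ is at most $2\mathcal CF$ plus a multiple of the Hardy--Littlewood maximal function of $F$. Since \eqref{CH} is bounded on $L^2$,
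\begin{equation}\label{GI}
\int G_I^2\,d\mu\le Cs_I^2\mu(I).
\end{equation}

(i) Consider the arcs $I$ with $\sum_{I'\supseteq I}s_{I'}^2\le\lambda$. The sum of $s_I^21_I$ over them is at most $\lambda$, so the sum of $G_I^2$ over them is integrable. As $\lambda$ is arbitrary, $\sum_jG_{I_j}(\tau)^2<\infty$ for a.e. $\tau$ with $[f]_\tau<\infty$. At such $\tau$, \eqref{tails} gives
\begin{equation}\label{last}
\sup\nolimits_m|(b_j^m(\tau)1_{j\ge k})_j|_*\to0\qquad(k\to\infty).
\end{equation}
By \eqref{osc}, \eqref{ab} and Lemma \ref{dini}, the norm $\|(f-f(\tau))1_{|t-\tau|\le2^{1-k}}\|_{U_\tau}$ tends to $0$. The remaining part of $f-f(\tau)$ lies in $Y_\tau$, so $f\in U_\tau$.

(ii) We define stopping arcs, starting with $\bT$. Given a stopping arc $J$, let $\mathcal A(J)$ consist of the dyadic $I\subsetneq J$ with $\sum_{I\subseteq I'\subsetneq J}s_{I'}^2\le1/q$. By \eqref{GI}, for an absolute $C_2$ the set
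$$
\mathcal B(J)=\Big\{\sum\nolimits_{I\in\mathcal A(J)}G_I^2>C_2/q\Big\}
$$
has measure at most $\mu(J)/16$. The successors of $J$ are the maximal dyadic arcs $J'\subsetneq J$ such that $J'\notin\mathcal A(J)$ or $J'\subset\mathcal B(J)$. Call a successor \emph{regular} if $J'\notin\mathcal A(J)$. The other successors cover at most $1/16$ of $J$.

Let $[f]_\tau\le1$. By \eqref{osc}, at most $C_1q$ regular stopping arcs contain $\tau$. Put $K=\lceil(2C_1+2)q\rceil$. If $\tau$ lies in $K$ generations of successors, at least half of these are not regular. Summing over the $2^K$ possible patterns, we see that such points form a set of measure at most $2^K16^{-K/2}\le e^{-q}$. We may therefore assume that at most $K$ stopping arcs contain $\tau$, and that \eqref{last} holds.

The terms $b_j^m(\tau)$ for which $I_j$ is a stopping arc have $\ell^1$ norm at most $C\sqrt K$, by \eqref{osc} and \eqref{bsm}. The other indices form at most $K$ blocks. Let $J=I_j$ be a stopping arc, and suppose that $I_{j+1},\dots,I_k$ are not. These arcs belong to $\mathcal A(J)$, and $I_k$ contains a point $\sigma\notin\mathcal B(J)$. By \eqref{bsm}, the sequences $(b_i^m(\tau)1_{j<i\le k})$ and $(b_i^m(\sigma)1_{j<i\le k})$ differ by at most $Cq^{-1/2}$ in $\ell^1$. By \eqref{tails}, the second has $|\cdot|_*\le2(C_2/q)^{1/2}$. So each block contributes at most $Cq^{-1/2}$; for the infinite block, let $k\to\infty$ and use \eqref{last}. Hence $|b^m(\tau)|_*\le C\sqrt q$ for all $m$. Now apply \eqref{osc}, \eqref{ab} and Lemma \ref{dini}.
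\end{proof}

\section{Convergence of the algorithm in one variable}

For positive definite matrices, let
$$
D(A,B)=\tr(B^{-1}A)-d-\log\det(B^{-1}A).
$$
On compact sets of such matrices, $D(A,B)$ is comparable to $|A-B|^2$.

\begin{theorem}\label{one}
Let $S$ be any factorable matrix function on $\bT$. Then $\cF^n[S](\tau)\to S_+(\tau)$ for a.e. $\tau$ such that
\begin{equation}\label{loc}
\int_{\bT}\frac{D(S(t),S(\tau))}{|t-\tau|}\,d\mu(t)<\infty .
\end{equation}
\end{theorem}

The proof rests on a pointwise counterpart of Theorem \ref{stab}.

\begin{proposition}\label{point}
Let $M_\nu\to M$ be matrix functions converging in $U_\tau$, with $M(\tau)$ invertible and $|\det M_\nu|=|\det M|$. Assume that $\log^+(c/|\det M|)\in L^1_\tau$ for some $c>0$. Then $B=(MM^*)_+$, and $B_\nu=(M_\nu M_\nu^*)_+$ for large $\nu$, have radial limits at $\tau$, and $B_\nu(\tau)\to B(\tau)$.
\end{proposition}

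\begin{proof}
Let $\tau=1$. By Theorem \ref{stab}, $B_\nu(r)\to B(r)$ for each $r<1$. So it suffices to show that $B_\nu(r)$ converges as $r\to1$, uniformly in large $\nu$.

Write $M(1)^{-1}M_\nu=w_\nu+g_\nu$ as in Remark \ref{split}, with $w_\nu$ close to $\Id$. Let $w_\nu w_\nu^*=\beta_\nu\beta_\nu^*$ as in Remark \ref{wiener}. The $\beta_\nu$ converge in $W$, so we may consider the outer functions $A_\nu=\beta_\nu^{-1}M(1)^{-1}B_\nu$ in place of $B_\nu$. Since $w_\nu^{-1}\beta_\nu$ is unitary,
$$
A_\nu A_\nu^*=(\Id+y_\nu)(\Id+y_\nu)^*,\qquad y_\nu=\beta_\nu^{-1}g_\nu w_\nu^{-1}\beta_\nu .
$$
The $y_\nu$ converge in $L^2_\tau\cap U_\tau$. Hence
$$
\Phi_\nu:=P_0(y_\nu+y_\nu^*)=u_\nu+v_\nu,
$$
where $u_\nu$ converges in $W$ and $v_\nu$ converges in $L^2_\tau$. By \eqref{Ebound}, the functions $h_\nu=|y_\nu|^2+|v_\nu|^2+\cE(y_\nu)$ are majorized by a sequence which converges in $L^1_\tau$. Put $\ep_\nu(r)^2=\int h_\nu\,d\omega_r$. Since $3|t-r|\ge|t-1|+1-r$,
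\begin{equation}\label{eps}
\sup_{r\ge\rho}\ep_\nu(r)^2+\int_\rho^1\frac{\ep_\nu(r)^2}{1-r}\,dr\le C\int h_\nu\min\Big(1,\frac{1-\rho}{|t-1|}\Big)\frac{d\mu}{|t-1|}.
\end{equation}
The right side tends to $0$ as $\rho\to1$, uniformly in $\nu$. So does $\int_\rho^1|u_\nu'(r)|\,dr\le\sum_k|C_k\{u_\nu\}|(1-\rho^{|k|})$.

Drop the index $\nu$ and take $r$ close to $1$. By \eqref{ent2}, $A(r)A(r)^*=\Id+O(\ep)$. With $b_r=(t-r)/(1-rt)$, Cauchy's formula reads
$$
(1-r^2)(P_0f)'(r)=\int f\,\overline{b_r}\,d\omega_r .
$$
Apply it to both sides of $AA^*=\Id+y+y^*+yy^*$, writing $A=A(r)+(A-A(r))$ on the left. In view of \eqref{ent1}, we get
$$
A'(r)A(r)^*=\Phi'(r)+O\Big(\frac{\ep^2}{1-r}\Big),\qquad\Phi'(r)=O\Big(\frac{\ep}{1-r}\Big).
$$
Consequently $A'=\Phi'A+O(\ep^2/(1-r))$ along the radius. We remove $v'$ from this equation by a substitution of Harris--Lutz type \cite{HaL}. As $|v(r)|\le\ep$,
$$
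\frac d{dr}\big[(\Id-v(r))A(r)\big]=u'(r)A(r)+O\Big(\frac{\ep^2}{1-r}\Big).
$$
Since $A(r)$ is bounded, \eqref{eps} and the bound on $u'$ give the uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Near $A=S(\tau)$ we have $D(A,S(\tau))\ge c|A-S(\tau)|^2$. Outside any neighborhood of $S(\tau)$ we have $D(A,S(\tau))\ge c(1+\tr A+|\log\det A|)$. Therefore \eqref{loc} implies $[L]_\tau<\infty$, and $L\in U_\tau$ for a.e. such $\tau$ by Proposition \ref{gauss}(i). Write
$$
\log c_j=\log\max(c_j,c_j(\tau)/2)+R_j .
$$
The first term is in $U_\tau$ by Lemma \ref{comp}. The second vanishes when $S(t)$ is near $S(\tau)$ and is $O(1+\tr S+|\log\det S|)$, so it is in $L^1_\tau$. By Lemma \ref{CZ}, $\widetilde{\log c_j}=\phi_j+g_j$ with real $\phi_j\in U_\tau$ and $\min(1,|g_j|)\in L^1_\tau$.

The function $L\diag(e^{i\phi_j})$ belongs to $U_\tau$ by Lemma \ref{comp}, and it is invertible at $\tau$. Its difference from $M$ is bounded by $C(1+|L-L(\tau)|)\sum_j\min(1,|g_j|)$, so this difference lies in $Y_\tau$. Thus $M\in U_\tau$, $M(\tau)$ is invertible, and $\Pi_nM\to M$ in $U_\tau$. Finally, $\log^+(c/|\det M|)\le\sum|R_j|$ for small $c$. Proposition \ref{point} applies.
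\end{proof}

From now on $\cK$ denotes a class of matrix functions defined by $\kappa^{-1}\Id\le S\le\kappa\Id$, with $\kappa$ fixed.

\begin{corollary}\label{step}
Let $T_\nu,T\in\cK$, $\det T_\nu=\det T$, and $T_\nu\to T$ in $U_\tau$. If $n_\nu\to\infty$, then $\cF^{n_\nu}[T_\nu](\tau)\to T_+(\tau)$.
\end{corollary}

\begin{proof}
The Cholesky factor and the logarithms of its diagonal entries are real analytic on positive definite matrices, and can be cut off outside a neighborhood of $\{\kappa^{-1}\Id\le A\le\kappa\Id\}$. Two applications of Lemma \ref{comp} show that the factors \eqref{M} satisfy $M_\nu\to M$ in $U_\tau$, with $M(\tau)$ invertible. Hence $\Pi_{n_\nu}M_\nu\to M$, and Proposition \ref{point} applies.
\end{proof}

\section{Convergence of the algorithm in several variables}

\begin{theorem}\label{main}
Let $S$ be a positive definite $d\times d$ matrix function with $S,S^{-1}\in L^\infty(\bT^N)$. Then $S_+^{\bn}\to S_+$ a.e. on $\bT^N$ as $\min_ln_l\to\infty$ in each of the following cases:

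{\rm(a)} $(P_1)$ holds, and $n_i\le n_j^{\,p}$ for all $i,j\le N-1$, where $p\ge1$ is fixed;

{\rm(b)} $(P_\gamma)$ holds for some $\gamma>1$, and the orders are unrestricted.

\noindent In both cases the convergence also holds in $L^q$, $q<\infty$, on almost every slice obtained by fixing some of the variables.
\end{theorem}

By Corollary \ref{step}, our task is to prove that $S_l^{\bn}\to S_l^\infty$ in $U_\tau$ as functions of $t_{l+1}$. We shall see that their difference has a small Lipschitz constant with respect to the data, and then use Proposition \ref{gauss}(ii).

By \eqref{trdet}, all $S_l^{\bn}$ belong to one class $\cK$. The constants in the next two lemmas depend only on $\kappa,d,N$ and the exponents involved. For $f$ on $\bT^l$, put
$$
\Omega_n(f)^2=\sum_{j=1}^l\sum_{\bk}\min(1,k_j^2/n^2)|C_{\bk}\{f\}|^2\asymp\sum_{j=1}^ln\int_0^{1/n}\|f(\dots,e^{ih}t_j,\dots)-f\|_2^2\,dh .
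$$
This seminorm decreases to $0$ as $n\to\infty$, and $\Omega_n(f)\le C\|f\|_2$. For $0\le\delta\le C$, we write
\begin{align*}
f&=O_*(\delta)&&\text{if }\ \|f\|_q^q\le C_q\delta^2\ \text{ for all }2\le q<\infty,\\
f&=O_\circ(\delta)&&\text{if }\ \|f\|_q\le C_q,\ \ \|f\|_2\le C_\ep\delta^{1-\ep}\ \text{ for all }q<\infty,\ 0<\ep<1 .
\end{align*}
A bounded $f$ with $\|f\|_2\le C\delta$ is $O_*(\delta)$, and $O_*(\delta)$ implies $O_\circ(\delta)$. Both properties are preserved by sums, by $P_m$ and by $f\mapsto\tilde f$. By H\"older's inequality, $O_*(\delta)$ is preserved under multiplication by bounded functions and by $O_*(\delta)$ functions, while $O_\circ(\delta)$ is preserved under multiplication by functions bounded in every $L^q$, $q<\infty$.

If $f$ is bounded on $\bT$, then
\begin{equation}\label{jack}
f-\Pi_nf=O_*(\Omega_n(f)).
\end{equation}
Indeed, the left side does not change if we subtract from $f$ its Fej\'er mean of degree $n-1$. The resulting function is bounded and has $L^2$ norm $\Omega_n(f)$.

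\begin{lemma}\label{der}
Let $S,S'\in\cK$ on $\bT$, $H=S'-S$, $\delta=\|H\|_2$, and $1\le n\le\infty$. Then
\begin{equation}\label{taylor}
\cR^n[S']-\cR^n[S]=\int\Gamma_S^n(t)H(t)\,d\mu+O(\|H\|_4^2),
\end{equation}
where $\Gamma^n_S(t)$ is a linear map on Hermitian matrices. The functions $\Gamma_S^n$ are bounded in every $L^q$, $q<\infty$, and $\Gamma_S^\infty$ is bounded in $L^\infty$. Moreover, $|\cR^n[S]-\cR^\infty[S]|\le C\Omega_n(S)$ and
$$
\Gamma_S^n-\Gamma_S^\infty=O_*(\Omega_n(S)),\quad\Gamma_{S'}^\infty-\Gamma_S^\infty=O_*(\delta),\quad\Gamma_{S'}^n-\Gamma_S^n=O_\circ(\delta).
$$
\end{lemma}

\begin{proof}
Let $M,M'$ be the factors \eqref{M}, and let $X=\Pi_nM$, $X'=\Pi_{n'}M'$. These matrices and their inverses are bounded in every $L^q$, $q<\infty$, since their determinants are bounded away from zero. Let $B=X\cU$ and $B'=X'\cU'$ be the corresponding spectral factors, with unitary $\cU,\cU'$, and put
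$$
y=\cU^*X^{-1}(X'-X)\,\cU .
$$
The function $A=B^{-1}B'=(\Id+y)\cU^*\cU'$ is outer, and $\cE(y)\le C|y|^2$ by \eqref{Ebound}. Lemma \ref{entropy} with $r=0$ gives $\|A-A(0)\|_2\le C\|y\|_2$ and
\begin{equation}\label{B0}
B'(0)^2-B(0)^2=B(0)\Big(\int(y+y^*)\,d\mu\Big)B(0)+O(\|y\|_2^2).
\end{equation}
The matrices $B(0),B'(0)$ lie in a compact set of positive definite matrices. Therefore $A(0)=\Id+O(\|y\|_2)$, and
\begin{equation}\label{UU}
|B'(0)-B(0)|+\|\cU'-\cU\|_2\le C\|X^{-1}(X'-X)\|_2 .
\end{equation}

Write \eqref{M} as $M=\Psi(S,\phi)$, where $\phi=\widetilde{\ell(S)}$ and $\ell(S)=(\log c_j)_j$. The maps $\Psi$ and $\ell$ have bounded derivatives of every order on the relevant convex sets. Hence $\phi$, $M$, $\ell'(S)$ and the partial differentials $\Psi_1(S,\phi)$, $\Psi_2(S,\phi)$ change by $O_*(\delta)$ when $S$ is replaced by $S'$. Also $\|M'-M\|_4\le C\|H\|_4$ and
$$
\|M'-M-\dot M\|_2\le C\|H\|_4^2,\qquad\dot M=\Psi_1H+\Psi_2\big(\ell'(S)H\big)^{\sim}.
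$$
Take $n'=n$ in \eqref{B0} and pair it with a fixed Hermitian matrix $E$. Up to $O(\|H\|_4^2)$, the result is
$$
\Re\int\tr\big((Z_S^n)^*\,\Pi_n\dot M\big)\,d\mu,\qquad Z_S^n=2(X^*)^{-1}\cU B(0)EB(0)\,\cU^* .
$$
This proves \eqref{taylor} with
\begin{equation}\label{Gamma}
(\Gamma_S^n)^\top E=\Psi_1^\top\Pi_nZ_S^n-\ell'(S)^\top\big(\Psi_2^\top\Pi_nZ_S^n\big)^{\sim},
\end{equation}
where $\top$ is the adjoint for the real inner products.

The matrix $Z_S^n$ is a polynomial in $1/\det M$, the entries of $X,\cU,B(0)$, and their conjugates. So it is bounded in every $L^q$, and $Z_S^\infty$ is bounded. From \eqref{UU} we get
$$
Z_{S'}^\infty-Z_S^\infty=O_*(\delta),\qquad Z_{S'}^n-Z_S^n=O_\circ(\delta).
$$
Taking for $S'$ the rotations of $S$, we find $\Omega_n(M)+\Omega_n(Z_S^\infty)\le C\Omega_n(S)$. Now use \eqref{jack}, and \eqref{UU} with $X=M$, $X'=\Pi_nM$. This gives the estimate for $\cR^n[S]-\cR^\infty[S]$, and shows that $Z_S^n-Z_S^\infty$ and $\Pi_nZ_S^\infty-Z_S^\infty$ are $O_*(\Omega_n(S))$. The $L^q$ bounds and the three estimates for $\Gamma$ follow from \eqref{Gamma}.

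Finally, for $n=n'=\infty$ we have $y+y^*+yy^*=B^{-1}H(B^*)^{-1}$. So \eqref{B0} also gives $\Gamma_S^\infty H=B(0)B^{-1}H(B^*)^{-1}B(0)$, and $\Gamma_S^\infty$ is bounded.
\end{proof}

For $\bn=(n_1,\dots,n_l)$ and $S\in\cK$ on $\bT^l$, write $\cR^{\bn}[S]$ for the constant matrix $S_l^{\bn}$.

\begin{lemma}\label{lip}
Let $S,S'\in\cK$ on $\bT^l$. Then
$$
|\cR^{\bn}[S']-\cR^{\bn}[S]|\le C\|S'-S\|_2,\qquad|\cR^{\bn}[S]-\cR^\infty[S]|\le C\Omega_{\min\bn}(S).
$$
Furthermore,
\begin{equation}\label{Q}
|Q[S']-Q[S]|\le C\|S'-S\|_2\max\big(\Omega_n(S),\Omega_n(S')\big)^{1-\ep}
\end{equation}
in the following two cases:

{\rm(a)} $Q=\cR^{\bn}-\cR^\infty$, $n=\min\bn$, and $\ep=0$;

{\rm(b)} $Q=\cR^{\bn}-\cR^{\bn'}$, where $\bn'$ is obtained by replacing one entry $n$ of $\bn$ by $\infty$, and $0<\ep<1$.
\end{lemma}

\begin{proof}
Integrating \eqref{taylor} along a segment shows that each stage is Lipschitz in $L^2$. It also commutes with rotations of the remaining variables, so $\Omega_n(S_j^{\bn})\le C\Omega_n(S)$. By induction on $j$ and Lemma \ref{der},
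\begin{equation}\label{SS}
\|S_j^{\bn}-S_j^{\bn'}\|_2\le C\Omega_n(S)
\end{equation}
in both cases, where $\bn'=\infty$ in case (a). This proves the first two inequalities.

Let $S^\theta=S+\theta(S'-S)$. Its image under the first stage is pointwise differentiable and uniformly Lipschitz in $\theta$. It is therefore differentiable in $L^4$ with respect to the next variable, and \eqref{taylor} applies again. Continuing in this way, we get
$$
\frac d{d\theta}\cR^{\bn}[S^\theta]=\int\Gamma^{\bn}_{S^\theta}(S'-S)\,d\mu,\qquad\Gamma_S^{\bn}=\Gamma^{n_l}_{S^{\bn}_{l-1}}\cdots\Gamma^{n_1}_{S^{\bn}_0}.
$$
Integrate the estimates of Lemma \ref{der} over the remaining variables and use \eqref{SS}. In case (a), each factor of $\Gamma_S^{\bn}$ differs by $O_*(\Omega_n(S))$ from the corresponding factor of $\Gamma_S^{\bn'}$, which is bounded. In case (b), corresponding factors differ by $O_\circ(\Omega_n(S))$ and are bounded in every $L^q$. In both cases $\|\Gamma_S^{\bn}-\Gamma_S^{\bn'}\|_2\le C\Omega_n(S)^{1-\ep}$. Apply this to $S^\theta$ and integrate in $\theta$, using the convexity of $\Omega_n$.
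\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a) put $\gamma=1$, $\ep=0$. In case (b) choose $\ep>0$ with $\gamma(1-\ep)>1$. Fix $0\le l<N$ and the variables $t_{l+2},\dots,t_N$. For $t\in\bT$, let $X(t)=S(\cdot,t,t_{l+2},\dots,t_N)$, which is a function on $\bT^l$ (a matrix if $l=0$). Put
$$
\delta(s,t)=\|X(s)-X(t)\|_2,\quad\Omega_n(t)=\Omega_n(X(t)),\quad F^{\bn}(t)=\cR^{\bn}[X(t)].
$$
By $(P_\gamma)$, Parseval's identity and Fubini's theorem, for almost all values of the fixed variables and a.e. $\tau$,
$$
\int\delta(t,\tau)^2\log^{\gamma-1}\Big(\frac4{|t-\tau|}\Big)\frac{d\mu(t)}{|t-\tau|}+\sum_{n\ge2}\frac{\log^{\gamma-1}n}{n}\,\Omega_n(\tau)^2<\infty .
$$
H\"older's inequality and the monotonicity of $\Omega_n$ then give
\begin{equation}\label{good}
\delta(\cdot,\tau)^{2-\ep}\in Y_\tau,\qquad\Omega_n(\tau)^{1-\ep}\sqrt{\log n}\to0\qquad\text{for a.e. }\tau .
\end{equation}
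We claim that $F^{\bn}\to F^\infty$ in $U_\tau$ for a.e. $\tau$.

By Lemma \ref{lip} and Proposition \ref{gauss}(i), for a.e. $\tau$ all $F^{\bn}$ lie in $U_\tau$ and $F^{\bn}(\tau)\to F^\infty(\tau)$. For $l=0$ nothing more is needed. For $l\ge1$, let $\mathcal Q_n$ consist of the real and imaginary parts of the entries of the functions $t\mapsto Q[X(t)]$, with $Q$ as in the corresponding case of Lemma \ref{lip}. In case (a) we require $\max\bn\le n^p$. In case (b) we require $n$ to be the largest finite entry of $\bn$. Then $\mathcal Q_n$ has at most $n^{C_3}$ elements for $n\ge2$. Each real coordinate of $F^{\bn}-F^\infty$ is a sum of at most $l$ elements of the sets $\mathcal Q_n$, $n\ge\min\bn$; in case (b), replace the entries of $\bn$ by $\infty$ in decreasing order. So it suffices to show that
\begin{equation}\label{goal}
\max\nolimits_{f\in\mathcal Q_n}\|f-f(\tau)\|_{U_\tau}\to0\qquad\text{for a.e. }\tau .
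\end{equation}

Fix $\eta,\lambda>0$. Put $\eta_n=\eta/\sqrt{\log n}$ and $\mathcal G_n=\{t:\Omega_n(t)^{1-\ep}\le\eta_n\}$. By \eqref{good}, a.e. $t$ belongs to $\mathcal G_n$ for all large $n$. By \eqref{Q}, each $f\in\mathcal Q_n$ satisfies $|f(s)-f(t)|\le C\eta_n\delta(s,t)$ on $\mathcal G_n$. Its McShane extension
$$
f^\sharp(t)=\inf\nolimits_{s\in\mathcal G_n}\big(f(s)+C\eta_n\delta(s,t)\big)
$$
equals $f$ on $\mathcal G_n$ and satisfies the same inequality on all of $\bT$. Consider the points $\tau$ with $\|\delta(\cdot,\tau)\|_{L^2_\tau}\le\lambda$. There $[f^\sharp]_\tau\le C\eta_n\lambda$. Proposition \ref{gauss}(ii) with $q=(C_3+2)\log n$ and the Borel--Cantelli lemma give, for a.e. such $\tau$,
$$
\limsup_{n\to\infty}\ \max_{f\in\mathcal Q_n}\|f^\sharp-f^\sharp(\tau)\|_{U_\tau}\le C\eta\lambda .
$$
For large $n$ we have $(2\Omega_n(\tau))^{1-\ep}\le\eta_n$, and so $f(\tau)=f^\sharp(\tau)$. If moreover $t\notin\mathcal G_n$, then $\Omega_n(t)\le2(\Omega_n(t)-\Omega_n(\tau))\le C\delta(t,\tau)$, whence $\eta_n\le C\delta(t,\tau)^{1-\ep}$. Using \eqref{Q} once more, we obtain
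$$
|f(t)-f^\sharp(t)|\le C\delta(t,\tau)^{2-\ep}\,1_{\bT\setminus\mathcal G_n}(t).
$$
The right side tends to $0$ in $Y_\tau$ by dominated convergence. By Lemma \ref{dini}, the upper limit in \eqref{goal} is at most $C\eta\lambda$. Letting $\eta\to0$ and then $\lambda\to\infty$ along sequences proves the claim.

By \eqref{trdet}, $\det F^{\bn}=\det F^\infty$. Corollary \ref{step}, applied to any admissible sequence of orders, and Fubini's theorem now give $B_{l+1}^{\bn}\to B_{l+1}^\infty$ a.e. We have also seen that $S_l^{\bn}\to S_l^\infty$ a.e. Thus \eqref{out} converges a.e. Finally, $|S_+^{\bn}|=|\Pi_{n_1}M|$, where $M$ is the triangular factor of the first stage. By the Carleson--Hunt theorem, $\sup_n|\Pi_nM|\in L^q(\bT^N)$ for all $q<\infty$. Dominated convergence gives the statement about slices.
\end{proof}

\section{Examples of divergence}

We take $d=2$. Adding an identity block gives examples for all $d\ge2$.

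\begin{theorem}\label{sharp}
{\rm(a)} Let $N\ge1$, and let $w>0$ be nondecreasing with $\liminf_{x\to\infty}w(x)/\log x=0$. There is a continuous positive definite $S$, depending only on $t_N$, such that $\sum|C_{\bk}\{S\}|^2w(|\bk|)<\infty$ and $S_+^{(n,\dots,n)}$ diverges at every point.

{\rm(b)} For $N\ge2$ there is a bounded factorable $S$, satisfying $(P_\gamma)$ for all $\gamma$, such that $S_+^{(n,\dots,n)}$ diverges on a set of positive measure.

{\rm(c)} For $N\ge3$ there is a positive definite $S$ with $S^{\pm1}\in L^\infty$, satisfying $(P_1)$, such that on a set of positive measure $S_+^{\bn}$ has no limit as $\min_ln_l\to\infty$.
\end{theorem}

If $S$ does not depend on $t_1$, then $B_1^{\bn}=S^{1/2}$ and $S_1^{\bn}=S$. So it is enough to treat $N=1,2,3$, respectively. Put
$$
\Lambda_\xi=\begin{pmatrix}1&0\\ \xi&1\end{pmatrix},\qquad B[\xi]=(\Lambda_\xi\Lambda_\xi^*)_+ .
$$
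If $\rho$ is the outer function with $|\rho|^2=1+|\xi|^2$ and $\rho(0)>0$, then
\begin{equation}\label{G}
\Lambda_\xi\Lambda_\xi^*=GG^*,\qquad G=\begin{pmatrix}1/\rho&\bar\xi/\bar\rho\\0&\rho\end{pmatrix}.
\end{equation}
If $T>0$ is a trigonometric polynomial with $\det T=1$, then $T_+=T(\operatorname{adj}T_+)^*$ is a polynomial of degree at most $\deg T$.

\begin{lemma}\label{block}
There is $c_0>0$ with the following property. For every large $K$ there is a trigonometric polynomial $\xi$ with spectrum in $[-2K^4,-K^4]$ such that $\|\xi\|_\infty\le2(\log K)^{-1/2}$ and $\max_n|B[P_{-n}\xi](t)-\Id|\ge c_0$ for all $t\in\bT$.
\end{lemma}

\begin{proof}
Take a nonzero $\phi\in C_c^\infty(0,1)$ with $0\le\phi\le1$. Put $\phi_k(e^{2\pi ix})=\phi(Kx-k+1)$ for $0\le x<1$, $1\le k\le K$. The Fourier partial sum $\psi_k$ of $\phi_k$ of order $K^2$ differs from $\phi_k$ by $O(K^{-20})$ in $C^1$. Let
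$$
\xi_m=(\log K)^{-1/2}\sum\nolimits_{k\le m}t^{-K^4-3kK^2}\psi_k,\qquad\xi=\xi_K .
$$
Each $\xi_m$ has the form $P_{-n}\xi$. The polynomial $p=|\xi_m|^2$ has degree at most $\Delta=3K^3$, and it differs from $\sum_{k\le m}\phi_k^2/\log K$ by $O(1/K)$ in $C^1$.

Consider \eqref{G} for $\xi_m$. In the annulus $|\log|z||\le1/\Delta$ we have $|p(z)|\le e\|p\|_\infty<1/2$. Hence $C_k\{1/(1+p)\}=O(e^{-|k|/\Delta})$. Now $\bar\xi_m/\bar\rho=\bar\xi_m\rho/(1+p)$, and $\bar\xi_m\rho$ is a bounded polynomial with spectrum in $[K^4,3K^4]$. So the part $\chi$ of $\bar\xi_m/\bar\rho$ with frequencies $\le0$ satisfies $\|\chi\|_W=O(K^5e^{-K/3})$. The matrix $G_0=G-\chi e_{12}$ is outer, $G_0(0)>0$, and $G_0^{-1}G=\Id+\rho\chi e_{12}\to\Id$ in $W$. By Remark \ref{wiener}, $B[\xi_m]=G+o(1)$ uniformly in $t$ and $m$. In particular,
$$
B[\xi_m]_{22}=e^{i\vartheta_m}+o(1),\qquad\vartheta_m=\tfrac12\sum\nolimits_{k\le m}\big(\log(1+\phi_k^2/\log K)\big)^{\sim}.
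$$
Given $t$, take $\lfloor K/4\rfloor$ bumps with consecutive indices on one side of $t$, starting two places from the arc that contains $t$. The conjugation kernel is $\cot\pi x$, so their total contribution at $t$ is $\pm\frac1{2\pi}\int_0^1\phi^2dx+o(1)$. Thus two of the numbers $e^{i\vartheta_m(t)}$, $0\le m\le K$, are a fixed distance apart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Suppose that $\zeta$ has spectrum in $[-\Delta,0]$ and $\|\zeta\|_\infty\le1$. Put $q=2\Delta+1$. Let $\xi'=P_{-n}\xi$, with $\xi$ from Lemma \ref{block}, and let $\beta=B[\xi']$. Write
$$
B'=(\Lambda_\zeta\beta(0)^2\Lambda_\zeta^*)_+=\Lambda_\zeta\beta(0)\,\cU,
$$
where $\cU$ is unitary and has no frequencies below $-\Delta$. Then
$$
B[\zeta+\xi'(t^q)]=\Lambda_\zeta\beta(t^q)\,\cU=B'+\Lambda_\zeta\big(\beta(t^q)-\beta(0)\big)\cU .
$$
Indeed, the middle expression is a factor of the required matrix and has determinant $1$, while the last one is analytic and equals $B'(0)>0$ at the origin.

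Let $K\to\infty$. By Theorem \ref{stab}, uniformly in $n$ we have $\beta(0)\to\Id$ and $B'\to B[\zeta]$. The latter convergence is uniform on $\bT$, because the degrees are bounded. Since $\Lambda_\zeta^{-1}$ has operator norm at most $2$, for large $K$ we obtain
\begin{equation}\label{jump}
\max\nolimits_n\big|B[\zeta+(P_{-n}\xi)(t^q)]-B[\zeta]\big|\ge c_0/3\quad\text{everywhere on }\bT .
\end{equation}
Start with $\zeta=0$ and add the blocks $\xi(t^q)$ one after another. At step $j$, choose $K=K_j\ge2q$ so that \eqref{jump} holds, $\|\xi\|_\infty\le2^{-j}$, and $w(K_j^5)\le4^{-j}\log K_j$. Let $\zeta_\infty$ be the sum and $S=\Lambda_{\zeta_\infty}\Lambda_{\zeta_\infty}^*$. Then $\cF^n[S]=B[P_{-n}\zeta_\infty]$ diverges everywhere by \eqref{jump}. Also $S-\Id$ is a sum of trigonometric polynomials of degree at most $K_j^5$ and size $O((\log K_j)^{-1/2})$. By the triangle inequality, the weighted sum is finite.
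\end{proof}

The other two examples share a construction. Let $\delta_j=2^{-j-1}$, $j\ge1$. Each integer $K_j$ is chosen after the preceding ones, and is as large as needed. Divide $\bT$ into $K_j$ equal arcs, starting at $1$. Let $J_{ji}$ be the initial closed subarc of the $i$th arc with measure $\delta_j/K_j$. Discard those $J_{ji}$ which meet an arc kept at an earlier step. The complement $\mathcal Z$ of all the kept arcs has measure at least $1/2$. Put
$$
\Xi_j(t_1,t_N)=\sum\nolimits_it_1^{-k_{ji}}1_{J_{ji}}(t_N),\qquad k_{ji}=2K_j+2i-1,
$$
the sum being over the kept arcs. The $m$th Fourier coefficient of the indicator of an arc is at most $1/|m|$ in modulus. Splitting the series at $|k_N|=K_j^4$, we get for $F=\Xi_j$ and for $F=|\Xi_j|^2$
\begin{equation}\label{cost}
\sum|C_{\bk}\{F\}|^2\log^\gamma(2+|\bk|)\le C_\gamma\delta_j\log^\gamma K_j .
\end{equation}

\begin{lemma}\label{arcs}
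Let $u_{ji}=v_{ji}1_{J_{ji}}$, where the real numbers $v_{ji}$ are bounded. Suppose that for each large $j$ they have one sign and $|v_{ji}|\ge c/(\delta_j\log K_j)$. Then there is $c'>0$ such that, for a.e. $t\in\mathcal Z$ and all large $j$, the sum of $\tilde u_{ji}(t)$ over some interval of indices $i$ has modulus between $c'$ and $1$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, for a.e. $t\in\mathcal Z$ and large $j$ the normalized arc distance from $t$ to the point $1$ and to all earlier arcs exceeds $3K_j^{-1/2}$. The $\lfloor K_j^{1/2}\rfloor$ arcs $J_{ji}$ which follow $t$ are then all kept. Their contributions have one sign, and that of the $s$th has modulus at least $c\,\delta_j\min_i|v_{ji}|/s$. So their total is bounded away from zero. Also $\sum\|\tilde u_{ji}\|_2^2<\infty$, so $\max_i|\tilde u_{ji}(t)|\to0$ a.e. Stop the summation when its modulus first exceeds a small constant $c'$.
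\end{proof}

We use the lemma as follows. Suppose that $S_{N-1}^{\bn}$ is diagonal, so that $B_N^{\bn}$ is its exact diagonal spectral factor for every $n_N$. Suppose that it is multiplied by $\diag(e^{2u_{ji}},e^{-2u_{ji}})$ when $n_1$ reaches $k_{ji}$, and that for $t_N\in\mathcal Z$ the first $N-1$ stages do not depend on $n_1$. Then, for such $t_N$, the output \eqref{out} is multiplied on the right by $\diag(e^{i\tilde u_{ji}},e^{-i\tilde u_{ji}})$. Since $|S_+^{\bn}|^2\ge2\sqrt{\det S}$, Lemma \ref{arcs} shows that the Cauchy criterion fails for a.e. point with $t_N\in\mathcal Z$.

Diagonal matrices will arise from symmetry. If $T(-t)=\sigma T(t)\sigma$ with $\sigma=\diag(1,-1)$, then $\cF^n[T]$ has the same symmetry by uniqueness, and so $\cR^n[T]$ is diagonal. Below, ``even'' and ``odd'' refer to the map $t\mapsto-t$.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $f$ be the even outer function with $|f(e^{ix})|=\exp(-|\sin x|^{-1/2})$ and $f(0)>0$. Put $m_j=\lceil\log K_j\rceil$, $a_j=\exp(-m_j^{1/6})$, and
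$$
S=MM^*,\qquad M=\begin{pmatrix}1&0\\ \sum_ja_j\Xi_j&f(t_1)\end{pmatrix}.
$$
The function $|f|^2$ is smooth and the $\Xi_j$ have disjoint supports. So \eqref{cost} gives $(P_\gamma)$ for all $\gamma$. Since the $k_{ji}$ are odd, $S_1^{\bn}$ is diagonal, with determinant $f(0)^2$ and bounded trace.

Let $t_2\in J_{ji}$, $k=k_{ji}$, $m=m_j$. The $(1,1)$ entry of $S_1^{\bn}$ equals $1$ for $n_1<k$, and equals some $e^{2v_{ji}}$, with $v_{ji}$ bounded, for $n_1\ge k$. Let $\chi(e^{ix})=\cos^{2m}(x/2)$ and $h=-t_1^k\chi/a_j$. Then $h$ is an analytic polynomial with $h(0)=0$. With $B=S(\cdot,t_2)_+$ we get
$$
e^{2v_{ji}}=|(1,0)B(0)|^2\le\int|(1,h)B|^2d\mu=\int\big((1-\chi)^2+a_j^{-2}|\chi f|^2\big)d\mu .
$$
Here $\int\chi\,d\mu\ge1/(2\sqrt m)$, and for $|x|\le\pi$
$$
|\chi f|\le\exp(-mx^2/4-|x|^{-1/2})\le\exp(-m^{1/5}/4).
$$
Hence $-v_{ji}\ge cm^{-1/2}\ge1/(\delta_j\log K_j)$ when $K_j$ is large, and Lemma \ref{arcs} applies.
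\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
We first construct a function of $s=t_2$ at which the derivatives of $\cR^n$ are not uniformly bounded. It has the form $M_0M_0^*$, where
$$
M_0=\begin{pmatrix}1&0\\ b&1/g\end{pmatrix},\qquad b=\sum_{j\ge0}\beta_js^{-m_j},\qquad g=1+\sum_{j\ge1}g_j .
$$
The $m_j$ are odd and increasing, $m_0=\beta_0=1$, and $0<|\beta_j|\le|\beta_{j-1}|/3$. The $g_j$ are even analytic polynomials with spectrum above $m_{j-1}$ and $\|g_j\|_\infty\le2^{-j-1}$. For an even real $u$ with $|u|\le1$, let $T_u=M_0\diag(e^{-2u},e^{2u})M_0^*$. The matrix $\cR^n[T_u]$ is diagonal; denote its $(1,1)$ entry by $e^{2\psi_n(u)}$.

Let $m_{j-1}\le n<m_j$, $b_n=P_{-n}b$, and $B=\cF^n[T_0]$. Write the odd function $b_ng$ as $\zeta+\zeta_+$, the parts with negative and positive frequencies. Then $B=\diag(1,1/g)\Lambda_{\zeta_+}B[\zeta]$. Hence $\pi_j=B_{11}B_{12}$ is an odd polynomial which depends only on the data with indices less than $j$. It is nonzero. Otherwise $B[\zeta]$ would be lower triangular with constant diagonal, and $\zeta\ne0$ would be analytic.

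The factor \eqref{M} of $T_u$ is $M_0\diag(e^{-h},e^h)$, where $h=u+i\tilde u$. Apply \eqref{B0} to the truncations $X,X'$ of the factors of $T_0,T_u$. Up to $O(\|u\|_4^2)$ in $L^2$,
$$
X'-X=X\diag(-h,h)-P_{-n}\big((b-b_n)h\big)e_{21}.
$$
The first term contributes $O(|u|)$ to $y+y^*$. Since $(B^{-1})_{12}=-gB_{12}$ and $\cU_{11}=B_{11}$, the second contributes $\pi_jg\,P_{-n}((b-b_n)h)$ to $y_{11}$. Let $\Sigma_n$ denote the Taylor partial sum of order $n$. The function $(b-b_n)\Sigma_n(\pi_jg)$ has only negative frequencies, so $h$ may be replaced by $2u$ when integrating against it. Thus
\begin{equation}\label{amp}
\psi_n(u)-\psi_n(0)=2\int\Theta_nu\,d\mu+O(\|u\|_1+\|u\|_4^2),
\end{equation}
where $\Theta_n=\Re\big[(b-b_n)\Sigma_n(\pi_jg)\big]$ and the constant is absolute.

Given the data with indices less than $j$, choose $s_j\in\bT$ with $\pi_j(s_j)\ne0$. For a large integer $R=R_j$ and a small absolute $c$, take the Fej\'er polynomial
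$$
g_j(s)=c\,2^{-j}\sum_{R\le|k|\le R^2}\frac{(s/s_j)^{4R^2-2k}}k,
$$
and put $n^{(j)}=4R^2$, $m_j=4R^2+1$, $|\beta_j|=(\log R)^{-2/3}$. For $n=n^{(j)}$, the gap in the spectrum of $g$ gives $\Sigma_n(\pi_jg)=\pi_j\Sigma_ng$. Also $|\Sigma_ng(s_j)|\ge c2^{-j}\log R-2$. Choose $\arg\beta_j$ so that $\beta_js^{-m_j}\pi_j\Sigma_ng>0$ at $s_j$. Since $\sum_{i>j}|\beta_i|\le|\beta_j|/2$, for large $R$ we get $\Theta_n(s_j)>4^j$, whatever the later choices are.

This completes the construction of $b$ and $g$. Both satisfy $(P_1)$, because $\|g_j\|_2^2\le C4^{-j}/R_j$ and $|\beta_j|^2\log m_j\le C|\beta_j|^{1/2}$. The function $\Theta_{n^{(j)}}$ is even and continuous, so it exceeds $4^j$ on a union $F_j$ of two opposite arcs.

Now put $a_j^2=(4^j\mu(F_j)\delta_j\log K_j)^{-1}$, with $K_j$ so large that $a_j\le\mu(F_j)$ and $\mu(F_j)\log K_j\ge1$. Define
$$
S=M_0(t_2)\Lambda_\xi\Lambda_\xi^*M_0(t_2)^*,\qquad\xi=\sum\nolimits_ja_j1_{F_j}(t_2)\,\Xi_j(t_1,t_3).
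$$
Clearly $S^{\pm1}\in L^\infty$. By \eqref{cost}, the sum in $(P_1)$ for the $j$th term of $\xi$ is at most $Ca_j^2\delta_j(\mu(F_j)\log K_j+1)\le C4^{-j}$. Condition $(P_1)$ for a function $f\in L^2$ is equivalent to the finiteness of $\int_0^1\|f(\dots,e^{ix}t_l,\dots)-f\|_2^2\,dx/x$ for all $l$, so it is preserved by Lipschitz maps. Hence $S$ satisfies $(P_1)$.

For $t_3\in\mathcal Z$ we have $S_1^{\bn}=T_0$. For $t_3\in J_{ji}$ we have $S_1^{\bn}=T_0$ if $n_1<k_{ji}$. If $n_1\ge k_{ji}$, then \eqref{G}, with $\rho$ constant in $t_1$, gives $S_1^{\bn}=T_u$ with $u=\frac12\log(1+a_j^2)1_{F_j}$. Thus $S_2^{\bn}$ is diagonal, and its determinant does not depend on $\bn$. Take $n_2=n^{(j)}$ while $n_1$ runs from $2K_j$ to $4K_j$. By \eqref{amp}, for large $j$,
$$
v_{ji}=\psi_{n_2}(u)-\psi_{n_2}(0)\ge c\,4^ja_j^2\mu(F_j)=\frac c{\delta_j\log K_j}.
$$
These numbers are bounded by \eqref{trdet}, and Lemma \ref{arcs} applies.
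\end{proof}

\end{document}
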